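\documentclass[conference]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,stmaryrd}

\newcommand*{\V}{\mathcal{V}}
\newcommand*{\vle}{\sqsubseteq}
\newcommand*{\vge}{\sqsupseteq}
\newcommand*{\Set}{\mathsf{Set}}
\newcommand*{\VCat}{\V\text{-}\mathsf{Cat}}
\newcommand*{\id}{\mathsf{id}}
\newcommand*{\dia}{\mathsf{dia}}
\newcommand*{\ldia}{\lambda^{\mathsf{dia}}}
\newcommand*{\rto}{\nrightarrow}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{expl}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{The Scope of Lax Couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Behavioural distances and preorders on coalgebras are often defined by
optimizing over couplings. Wild and Schr\"oder have introduced couplings whose
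marginals match only approximately, and have shown that these yield a lax
extension if the functor is cool and preserves exact squares and the modality is
well-behaved. We replace these hypotheses with conditions that are necessary and
sufficient, for every quantale, functor and modality. We then determine which lax
extensions arise from lax couplings, if the couplings may be taken in a larger
functor. In the two-valued and the ultrametric case, all of them do. In the
metric case, a lax extension $L$ does so iff $L(nr)+(n-1)L(0)\le nL(r)$ for all
fuzzy relations $r$ and all $n\ge2$. This excludes the product metric and the
Hellinger--Kantorovich distance. A variant of the construction that uses pairs of
couplings covers both, and after enlarging the functor it covers every lax
extension.
\end{abstract}

\section{Introduction}

\noindent Two states of a transition system can be compared by asking whether one
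simulates the other, or by asking how far apart their behaviours are. Universal
coalgebra~\cite{Rutten} handles both questions with the same tool. The type of
the system is a set functor $F$, and a \emph{lax extension} of $F$ turns a
relation between states, with values in a quantale $\V$, into a relation between
their successor structures. The axioms of lax extensions guarantee that
similarity is transitive and that behavioural distance satisfies the triangle
inequality.

Lax extensions are usually built either from price functions (the
\emph{Kantorovich} construction) or from couplings (the \emph{Wasserstein}
construction)~\cite{Hofmann,BBKK,FuzzyLax}. The first construction is well
understood: it works for all monotone modalities, and it produces every lax
extension~\cite{FuzzyLax,PointFree}. Wild and Schr\"oder~\cite{WS} have extended
the second to \emph{lax} couplings, which pay for incorrect marginals according
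to a $\V$-category structure on the sets $FX$. Their main theorem says that the
resulting \emph{distributorial Wasserstein extension} $W_\lambda$ is a lax
extension if $F$ preserves exact squares, $F$ is \emph{cool}, and the predicate
lifting $\lambda$ is \emph{well-behaved}. This leaves two questions. When exactly
is $W_\lambda$ a lax extension? And which lax extensions does one obtain?

We answer the first question without assumptions on $\V$, $F$ or $\lambda$
(Theorem~\ref{thm:char}). The answer is simplest for monotone \emph{definite}
predicate liftings, a class that contains all those used for couplings in the
examples of~\cite{WS}. For these, $W_\lambda$ is a lax extension iff $F$
preserves exact squares, $\lambda$ is $\V$-normal, and weak forms of unit
preservation and of coolness hold (Theorem~\ref{thm:pl}). Coolness cannot just be
deleted: dynamic time warping satisfies all the other hypotheses and violates the
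triangle inequality.

For the second question, we allow couplings to live in a functor $G$ that
contains $F$. Every $F$-coalgebra is then a $G$-coalgebra, so this does not
change the systems under comparison. We prove that a lax extension of an
arbitrary set functor is the restriction of some lax extension $W_\lambda$ iff it
satisfies a growth condition that we call \emph{subaffinity}
(Theorem~\ref{thm:rep}). The condition is vacuous for preorders and ultrametrics,
and for hemimetrics it reads
\[
  L(nr)+(n-1)L(0)\le nL(r)\qquad(n\ge2).
\]
We also determine the lax extensions that are reached under the hypotheses
of~\cite{WS}. They form a strictly smaller class, which misses, for instance,
simulation of monotone neighbourhood frames.

In their conclusion, Wild and Schr\"oder ask for a notion of coupling that covers
the product metric on labelled systems and further distances from unbalanced
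optimal transport. Our inequality proves that a new notion is needed for the
product metric and for the Hellinger--Kantorovich distance, whatever functor and
predicate lifting one tries. We provide such a notion, based on \emph{relational
modalities}. The characterization theorem applies to it unchanged, and every lax
extension is a restriction of one of its instances.

\subsection{Related Work}

\noindent The closest work is~\cite{WS}, and our proof of sufficiency refines the
gluing argument given there. That paper also contains a second sufficient
criterion~\cite[Proposition~VI.10]{WS}, which trades coolness for a further
condition on $\lambda$ but retains the other hypotheses. Extensions by exact
couplings originate with Barr~\cite{Barr} and, for general quantales, with
Hofmann~\cite{Hofmann}; see also~\cite{CT,BBKK}. Ordered functors were used for
simulations by Hughes and Jacobs~\cite{HJ}, and our weak form of coolness is a
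weighted relative of their stability condition. For strictly functorial relation
liftings, preservation of exact squares is known to be necessary and
sufficient~\cite{BKPV}.

Marti and Venema~\cite{MV} relate two-valued lax extensions to monotone
neighbourhood functors. Goncharov et al.~\cite{PointFree} show that every
$\V$-valued lax extension is an initial lift of a class of extensions of
generalized monotone neighbourhood functors. The first two steps in the proof of
our representation theorem are a variant of this idea that needs only one
functor. The later steps, which construct couplings and a modality, are to our
knowledge new, as is the growth condition. Recent work on
duality~\cite{HPR,Duality} runs in the opposite direction, from a given
coupling-based distance to a presentation by price functions. The idea of using
two couplings at once is taken from the \emph{semi-couplings} of Chizat et
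al.~\cite{CPSV}.

\subsection{Organization}

\noindent Section~\ref{sec:prelim} fixes notation and states the theorem of Wild
and Schr\"oder. In Section~\ref{sec:mod}, we introduce relational modalities.
Section~\ref{sec:char} contains the characterization theorem, and
Section~\ref{sec:rep} the representation theorem. In Section~\ref{sec:examples},
we apply both to examples, and Section~\ref{sec:concl} concludes. Proofs that are
sketched in the main text are given in full in the appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Quantales}

\noindent Throughout, $(\V,\vle,\otimes,k)$ is a commutative unital quantale,
with joins $\bigsqcup$, meets $\bigsqcap$, and $\hom(a,-)$ right adjoint to
$a\otimes-$. It is \emph{integral} if $k=\top$, and a \emph{frame} if $\otimes$
is binary meet. The main examples are the frame $2$ and the quantale
$[0,\infty]$, in which $\vle$ is $\ge$, $\otimes$ is $+$ and $k=0$. Both are
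integral. Between real numbers, $\le$ always denotes the usual order.

A \emph{predicate} on $X$ is a map $p\colon X\to\V$, and a \emph{relation}
$r\colon X\rto Y$ is a predicate on $X\times Y$. Order, tensor and tensor powers
$p^n$ of predicates are pointwise. In particular, $p^0$ is the constant predicate
$k_X$. Relations compose by
$(s\cdot r)(x,z)=\bigsqcup_y r(x,y)\otimes s(y,z)$, and $r^\circ$ is the converse
of $r$. The relation $\dia(p)\colon X\rto X$ has value $p(x)$ at $(x,x)$ and
$\bot$ elsewhere, and $\Delta_X=\dia(k_X)$. We identify a map with its graph,
which has values $k$ and $\bot$, and write $\circ$ for composition of maps. For
$f\colon X\to Y$, a predicate $q$ on $Y$ and $r\colon X\rto Y$, we have
\begin{equation}\label{eq:dia}
  f\cdot\dia(q\circ f)=\dia(q)\cdot f,\quad
  r=\pi_2\cdot\dia(r)\cdot\pi_1^\circ .
\end{equation}

A \emph{$\V$-category} is a set $X$ with a relation $d\colon X\rto X$ such that
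$\Delta_X\vle d$ and $d\cdot d\vle d$. The morphisms of the category $\VCat$ are
the maps $f$ with $f\cdot d\vle d\cdot f$. A relation $r$ between $\V$-categories
is a \emph{distributor} if $d\cdot r=r=r\cdot d$. Every morphism $f$ yields
distributors $f_\bullet=d\cdot f$ and $f^\bullet=f^\circ\cdot d$, and we have
$(g\circ f)_\bullet=g_\bullet\cdot f_\bullet$ and
$(g\circ f)^\bullet=f^\bullet\cdot g^\bullet$.

\subsection{Coalgebra and lax extensions}

\noindent A \emph{lax extension} $L$ of $F\colon\Set\to\Set$ sends each
$r\colon X\rto Y$ to a relation $Lr\colon FX\rto FY$, subject to
\begin{description}
\item[(L1)] $r\vle r'$ implies $Lr\vle Lr'$;
\item[(L2)] $Ls\cdot Lr\vle L(s\cdot r)$;
\item[(L3)] $Ff\vle Lf$ and $(Ff)^\circ\vle L(f^\circ)$ for all maps $f$.
\end{description}
An \emph{$L$-simulation} between coalgebras $\xi\colon X\to FX$ and
$\zeta\colon Y\to FY$ is a relation $r$ with
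$r\vle\zeta^\circ\cdot Lr\cdot\xi$. The greatest one is the behavioural
conformance induced by $L$. We use the standard identity
\begin{equation}\label{eq:nat}
  L(g^\circ\cdot r\cdot f)=(Fg)^\circ\cdot Lr\cdot Ff .
\end{equation}
Here $\vge$ is immediate from (L2) and (L3), and $\vle$ follows from
$Fg\cdot L(g^\circ\cdot r\cdot f)\cdot(Ff)^\circ\vle
L(g\cdot g^\circ\cdot r\cdot f\cdot f^\circ)\vle Lr$.

\subsection{Lax couplings}

\noindent The following notions are those of~\cite{WS}. Let
$F\colon\Set\to\VCat$ be a functor. We write $d$ for the structure of each $FX$,
and use the letter $F$ also for the underlying set functor. The functor
\emph{preserves exact squares} if
\[
  (Fg)^\bullet\cdot(Ff)_\bullet\vle(Fv)_\bullet\cdot(Fu)^\bullet
\]
whenever $u\colon P\to X$, $v\colon P\to Y$ is a pullback of $f\colon X\to Z$,
$g\colon Y\to Z$ (cf.~\cite[Lemma~V.1]{WS}). It is \emph{cool} if
$d\cdot Ff\vle Ff\cdot d$ and $(Ff)^\circ\cdot d\vle d\cdot(Ff)^\circ$ for all
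surjections $f$.

A \emph{predicate lifting} is a family of maps $\lambda\colon\V^X\to\V^{FX}$ with
$\lambda(q\circ f)=\lambda(q)\circ Ff$. We put
\[
  \ldia(p)=\dia(\lambda(p)),\qquad\bar\lambda(p)=d\cdot\ldia(p)\cdot d .
\]
The lifting \emph{preserves the unit} if $k_{FX}\vle\lambda(k_X)$, and is
\emph{$\V$-normal} if $\ldia(q)\cdot d\cdot\ldia(p)\vle\bar\lambda(p\otimes q)$.
It is \emph{well-behaved} if it is monotone and has both of these properties. The
\emph{distributorial Wasserstein extension} is
\[
  W_\lambda r=(F\pi_2)_\bullet\cdot\ldia(r)\cdot(F\pi_1)^\bullet .
\]
Its values are distributors, so if it is a lax extension, then it is a
distributorial one in the sense of~\cite{WS}. The result that we improve
is~\cite[Theorem~VI.7]{WS}: \emph{if $F$ is cool and preserves exact squares and
$\lambda$ is well-behaved, then $W_\lambda$ is a lax extension.} (For
non-integral $\V$, see Remark~\ref{rem:empty}.)

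\section{Relational modalities}\label{sec:mod}

\noindent The definition of $W_\lambda$ uses $\lambda$ only through the relation
$\ldia(r)$, and it does not matter that this relation is diagonal.

\begin{defn}
A \emph{relational modality} $D$ for $F\colon\Set\to\VCat$ assigns to each
predicate $p$ on a set $X$ a relation $D(p)\colon FX\rto FX$, such that
\[
  Ff\cdot D(q\circ f)\cdot(Ff)^\circ\vle D(q)
\]
for all $f\colon X\to Y$ and $q\colon Y\to\V$. We put
\[
  W_Dr=(F\pi_2)_\bullet\cdot D(r)\cdot(F\pi_1)^\bullet .
\]
\end{defn}

\noindent For every predicate lifting $\lambda$, the family $D=\ldia$ is a
relational modality with $W_D=W_\lambda$. In general, $W_Dr(s,t)$ is the join of
\[
  d(s,F\pi_1(c))\otimes D(r)(c,c')\otimes d(F\pi_2(c'),t)
\]
over all \emph{pairs} $c,c'\in F(X\times Y)$.

\begin{lem}\label{lem:span}
Let $D$ be a relational modality and $r\colon X\rto Y$.
\begin{enumerate}
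\item For $u\colon P\to X$ and $v\colon P\to Y$,
\[(Fv)_\bullet\cdot D(r\circ\langle u,v\rangle)\cdot(Fu)^\bullet\vle W_Dr.\]
\item For $u\colon X'\to X$ and $v\colon Y'\to Y$,
\[(Fv)_\bullet\cdot W_D(v^\circ\cdot r\cdot u)\cdot(Fu)^\bullet\vle W_Dr.\]
\item $D(p)\vle W_D(\dia(p))$ for every predicate $p$.
\end{enumerate}
\end{lem}
\begin{proof}
With $h=\langle u,v\rangle$, the left-hand side of 1) equals
$(F\pi_2)_\bullet\cdot Fh\cdot D(r\circ h)\cdot(Fh)^\circ\cdot(F\pi_1)^\bullet$,
which is below $W_Dr$ by the definition of relational modalities. For 2), apply
1) to the maps $u\circ\pi_1$ and $v\circ\pi_2$ on $X'\times Y'$. For 3), apply 1)
to $r=\dia(p)$ and $u=v=\id$.
\end{proof}

\section{The Characterization Theorem}\label{sec:char}

\noindent Fix a functor $F\colon\Set\to\VCat$ and a relational modality $D$, and
write $W=W_D$. We consider three conditions, which correspond to exactness,
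coolness and normality. The last two refer to a family of relations
$M(p)\colon FX\rto FX$, indexed by sets $X$ and predicates $p$ on $X$.
\begin{description}
\item[(E)] For all $f\colon X\to Z$ and $g\colon Y\to Z$,
\[(Fg)^\bullet\cdot(Ff)_\bullet\vle W(g^\circ\cdot f).\]
\item[(C)] For every projection $\pi$ from a binary product to one of its
factors, and every predicate $q$ on that factor,
\begin{align*}
  D(q)\cdot(F\pi)_\bullet&\vle(F\pi)_\bullet\cdot M(q\circ\pi),\\
  (F\pi)^\bullet\cdot D(q)&\vle M(q\circ\pi)\cdot(F\pi)^\bullet .
\end{align*}
\item[(N)] $M(q)\cdot M(p)\vle M(p\otimes q)$ for all $p,q\colon X\to\V$.
\end{description}

\begin{thm}[Characterization]\label{thm:char}
The following are equivalent.
\begin{enumerate}
\item $W$ is a lax extension.
\item $W$ satisfies \textup{(L1)} and \textup{(E)}, and the family
$M(p)=W(\dia(p))$ satisfies \textup{(C)} and \textup{(N)}.
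\item $W$ satisfies \textup{(L1)} and \textup{(E)}, and some family $M$ with
$D(p)\vle M(p)\vle W(\dia(p))$ satisfies \textup{(C)} and \textup{(N)}.
\end{enumerate}
\end{thm}
\begin{proof}[Proof (sketch)]
The conditions are necessary by (L2) for the composites $g^\circ\cdot f$,
$\dia(q)\cdot\pi$, $\pi^\circ\cdot\dia(q)$ and $\dia(q)\cdot\dia(p)$. For
sufficiency, we use (E) to glue couplings over $X\times Y$ and $Y\times Z$ to
couplings over $(X\times Y)\times(Y\times Z)$. By (C), the costs of the given
couplings can be moved to this set, where (N) combines them.
\end{proof}

\noindent Note that (L1) is automatic if $D$ is monotone. For predicate liftings,
the choice $M=\bar\lambda$ leads to conditions that no longer mention $W$.

\begin{defn}
Let $\lambda$ be a predicate lifting for $F$.
\begin{enumerate}
\item $F$ is \emph{$\lambda$-cool} if (C) holds for $D=\ldia$ and
$M=\bar\lambda$.
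\item $\lambda$ \emph{weakly preserves the unit} if
$\Delta_{FX}\vle\bar\lambda(k_X)$ for all $X$.
\item $\lambda$ is \emph{definite} if $\lambda(k_X)\vle k_{FX}$ for all $X$, and
$\lambda(p)(t)=\bot$ whenever $t$ is not in the image of
$F\{x\mid p(x)\ne\bot\}\to FX$.
\end{enumerate}
\end{defn}

\noindent To compare the two forms of coolness, let $\V=2$, write $\preceq$ for
$d$, and suppose that $F\pi(s)\preceq t$. Coolness asks for some $s'\succeq s$
with $F\pi(s')=t$. In contrast, $\lambda$-coolness asks only that if $t$
satisfies $\lambda(q)$, then for some $s'\succeq s$ the element $F\pi(s')$ lies
below $t$ and also satisfies $\lambda(q)$. Box modalities, sums and
$[0,\infty]$-valued expectations are definite.

\begin{thm}\label{thm:pl}
Let $\lambda$ be a monotone predicate lifting. Then $W_\lambda$ is a lax
extension if
\begin{enumerate}
\item[(a)] $F$ preserves exact squares,
\item[(b)] $\lambda$ weakly preserves the unit,
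\item[(c)] $\lambda$ is $\V$-normal, and
\item[(d)] $F$ is $\lambda$-cool.
\end{enumerate}
If $\lambda$ is definite, then these conditions are also necessary.
\end{thm}
\begin{proof}
Write $W=W_\lambda$. As $W(\dia(p))$ is a distributor, Lemma~\ref{lem:span} gives
$\ldia(p)\vle\bar\lambda(p)\vle W(\dia(p))$. For $M=\bar\lambda$, condition (N)
is equivalent to (c), and (C) is (d). Let $(P,u,v)$ be a pullback of $f,g$. Then
$\Delta_P\vle v^\circ\cdot g^\circ\cdot f\cdot u$, so (a), (b), (L1) and
Lemma~\ref{lem:span} give
\[
  (Fg)^\bullet\cdot(Ff)_\bullet\vle
  (Fv)_\bullet\cdot W\Delta_P\cdot(Fu)^\bullet\vle W(g^\circ\cdot f).
\]
This is (E), so Theorem~\ref{thm:char} applies.

Now let $\lambda$ be definite. If $r\colon X\rto Y$ is $\bot$ outside the image
of an injection $m=\langle u,v\rangle\colon P\to X\times Y$, then
$\ldia(r)=Fm\cdot\ldia(r\circ m)\cdot(Fm)^\circ$ by definiteness and naturality.
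Hence
\[
  Wr=(Fv)_\bullet\cdot\ldia(r\circ m)\cdot(Fu)^\bullet .
\]
Taking for $m$ the diagonal gives $W(\dia(p))=\bar\lambda(p)$. Taking the
pullback of $f,g$ and using $\ldia(k_P)\vle\Delta_{FP}$ gives
$W(g^\circ\cdot f)\vle(Fv)_\bullet\cdot(Fu)^\bullet$. So if $W$ is a lax
extension, then (L3) yields (b), and item 2) of Theorem~\ref{thm:char} yields
(a), (c) and (d).
\end{proof}

\noindent Together with the next lemma, this recovers the theorem of Wild and
Schr\"oder.

\begin{lem}
If $\V$ is integral, $F$ is cool and $\lambda$ weakly preserves the unit, then
$F$ is $\lambda$-cool.
\end{lem}
\begin{proof}
If $\pi$ is surjective, then by coolness and~\eqref{eq:dia},
\[
  \ldia(q)\cdot d\cdot F\pi\vle\ldia(q)\cdot F\pi\cdot d
  =F\pi\cdot\ldia(q\circ\pi)\cdot d .
\]
Otherwise $\pi$ has empty domain, so $q\circ\pi=k_\emptyset$, and the claim
follows from $\ldia(q)\vle\Delta$ and $\Delta\vle\bar\lambda(k_\emptyset)$. The
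second inequality of (C) is symmetric.
\end{proof}

\begin{rem}\label{rem:empty}
The quantales used in~\cite{WS} are integral. For other quantales,
\cite[Theorem~VI.7]{WS} needs the instances of (d) with empty domain as an extra
hypothesis. Indeed, suppose that $k\ne\top$. Let $FX=X+\{*\}$, with $d(s,t)=k$ if
$s\in\{*,t\}$ and $d(s,t)=\bot$ otherwise. Put $\lambda(p)(*)=k$, and
$\lambda(p)(x)=\top$ for $x\in X$. Then $F$ is cool and preserves exact squares,
and $\lambda$ is well-behaved. But for $r\colon\emptyset\rto\{0\}$ we have
$W_\lambda r(*,0)=k$ and $W_\lambda\Delta(0,0)=\top$, which violates (L2).
\end{rem}

\section{The Representation Theorem}\label{sec:rep}

\noindent We now start from a lax extension $L$ of an arbitrary functor
$F\colon\Set\to\Set$, and look for a presentation by couplings.

\begin{defn}
$L$ is a \emph{restriction} of a lax extension $L'$ of a functor $G$ if there is
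a natural transformation $\eta\colon F\to G$ with injective components such that
$Lr(s,t)=L'r(\eta(s),\eta(t))$ for all $r,s,t$.
\end{defn}

\noindent In this case, the $L$-simulations between $\xi$ and $\zeta$ are exactly
the $L'$-simulations between $\eta\circ\xi$ and $\eta\circ\zeta$.

The cost of a lax coupling has two parts. The penalty $a$ for its marginals does
not depend on $r$, while the transport cost $b$ is incurred at most $n$ times
when $r$ is replaced with $r^n$. This suggests the following definition.

\begin{defn}
Put
\begin{multline*}
  L^\flat r(s,t)=\bigsqcup\{a\otimes b\mid a,b\in\V,\\
  a\otimes b^n\vle L(r^n)(s,t)\text{ for all }n\ge0\}.
\end{multline*}
Taking $n=1$ shows that $L^\flat r\vle Lr$. We call $L$ \emph{subaffine} if
$L^\flat=L$.
\end{defn}

\begin{lem}\label{lem:flat}
For $r\colon X\rto Y$, $s\in FX$, $t\in FY$ and $c\in F(X\times Y)$,
\[
  L(\pi_1^\circ)(s,c)\otimes L(\dia(r))(c,c)\otimes L\pi_2(c,t)
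  \vle L^\flat r(s,t).
\]
Moreover, every lax extension of the form $W_\lambda$ is subaffine.
\end{lem}
\begin{proof}
Let $b$ be the middle factor and $a$ the product of the outer ones. Then
$b^n\vle L(\dia(r^n))(c,c)$, by (L3) for $n=0$ and by (L2) for $n>0$. By (L2)
and~\eqref{eq:dia}, it follows that $a\otimes b^n\vle L(r^n)(s,t)$. If
$L=W_\lambda$, then $(F\pi_1)^\bullet\vle L(\pi_1^\circ)$ and
$(F\pi_2)_\bullet\vle L\pi_2$, since the values of $L$ are distributors. Also
$\lambda(r)(c)\vle L(\dia(r))(c,c)$ by Lemma~\ref{lem:span}. Taking the join over
$c$ gives $Lr\vle L^\flat r$.
\end{proof}

\noindent It turns out that there is no other obstruction.

\begin{thm}[Representation]\label{thm:rep}
Let $L$ be a lax extension of a functor $F\colon\Set\to\Set$.
\begin{enumerate}
\item $L$ is a restriction of a lax extension $W_D$, for a monotone relational
modality $D$ for some $G\colon\Set\to\VCat$.
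\item $L$ is a restriction of a lax extension $W_\lambda$, for a predicate
lifting $\lambda$ for some $G\colon\Set\to\VCat$, iff $L$ is subaffine. In this
case, $\lambda$ can be taken to be monotone and to satisfy \textup{(a)--(d)} of
Theorem~\ref{thm:pl}.
\item $L$ is a restriction of a lax extension $W_\lambda$ with $\lambda$
well-behaved iff $L$ is subaffine and $F$ has a monotone unit-preserving
predicate lifting $\kappa$ such that
\begin{equation}\label{eq:kappa}
  \kappa(p)(t)\vle L(\dia(p))(t,t)\quad\text{for all }p,t.
\end{equation}
Such a $\kappa$ exists whenever $F$ weakly preserves inverse images, in
particular if $F$ preserves weak pullbacks.
\end{enumerate}
In all three cases, $G$ can be taken to be cool and to preserve exact squares.
\end{thm}
\begin{proof}[Proof (sketch)]
Let $HX$ consist of the monotone maps $F(\V^X)\to\V$. Relations act functorially
on $H$, and the resulting extension $K$ of $H$ induces $L$ along a Yoneda-style
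map $F\to H$. The assignment $p\mapsto K(\dia(p))(\alpha,\alpha)$ need not be
natural in $\alpha\in HX$, so we let the elements of $G$ carry a lower bound for
it as additional data. This defines $\lambda$. Given $a$ and $b$ as in the
definition of $K^\flat$, a greatest fixpoint in $H(X\times Y)$ provides a
coupling with penalty $a$ and cost $b$. Hence $W_\lambda$ restricts to $L^\flat$.
The same fixpoint construction proves $\V$-normality.
\end{proof}

\begin{cor}\label{cor:frame}
If $\V$ is a frame, then every lax extension is a restriction of a lax extension
$W_\lambda$.
\end{cor}
\begin{proof}
We have $r\vle r^n$ for all $n\ge0$, so we may take $a=Lr(s,t)$ and $b=k$ in the
definition of $L^\flat$.
\end{proof}

\begin{cor}\label{cor:metric}
For $\V=[0,\infty]$, a lax extension $L$ is a restriction of a lax extension
$W_\lambda$ iff
\begin{equation}\label{eq:subaffine}
  L(nr)+(n-1)L(0)\le nL(r)
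\end{equation}
for all $r\colon X\rto Y$ and all integers $n\ge2$, where $0\colon X\rto Y$ is
the constant relation.
\end{cor}
\begin{proof}
Fix $r,s,t$. Put $\ell_0=L(0)(s,t)$, and $\ell_n=L(nr)(s,t)$ for $n\ge1$. If
$\ell_0\le a$ and $\ell_n\le a+nb$, then $\ell_n+(n-1)\ell_0\le n(a+b)$. So
subaffinity implies~\eqref{eq:subaffine}. Conversely, assume
\eqref{eq:subaffine}. We need $L^\flat r(s,t)\le\ell_1$, which is trivial if
$\ell_1=\infty$. Otherwise $\ell_0\le\ell_1<\infty$, and we take $a=\ell_0$ and
$b=\ell_1-\ell_0$.
\end{proof}

\begin{rem}
The passage to a larger functor cannot be avoided, even for $\V=2$. Let $FX$
consist of the triples in $X^3$ with at most two distinct entries~\cite{AM}, and
let $L$ act componentwise. Suppose that $L=W_D$ for some structure $d$ on $F$.
Then $d$ and all $D(p)$ lie below $L\Delta=\Delta$, so only exact couplings
contribute. But $(0,0,1)$ and $(0,1,1)$ are related by the extension of the full
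relation and have no coupling in $F$.
\end{rem}

\section{Examples}\label{sec:examples}

\noindent Except in Example~\ref{ex:nbhd}, we work with $\V=[0,\infty]$.

\subsection{Time warping}

\begin{expl}[Coolness cannot be deleted]
Let $FX$ be the set of finite lists over $X$. The \emph{reduct} of a list arises
by collapsing adjacent equal entries. Put $d(s,t)=0$ if $s$ and $t$ have the same
reduct, and $d(s,t)=\infty$ otherwise. This functor preserves exact squares: if
$Ff(s)$ and $Fg(t)$ have the same reduct, then repeating suitable entries of $s$
and $t$ makes their images equal, and the resulting lists zip to a list over the
pullback.

Let $\lambda(p)(t)$ be either the sum or the maximum of $p$ along $t$, with value
$0$ on the empty list. Both liftings are definite and well-behaved. The witness
for $\V$-normality is the common reduct, which is a sublist of both given lists.

For the sum, $W_\lambda$ is the dynamic time warping distance between reducts,
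which is well known to violate the triangle inequality. Explicitly, for the
Euclidean metric $r$ on $\{0,1,2\}$, the value of $W_\lambda r$ is $1$ between
$(0)$ and $(1)$, and $1$ between $(1)$ and $(1,2)$, but $3$ between $(0)$ and
$(1,2)$. So $W_\lambda$ is not a lax extension, and $F$ is not cool.

For the maximum, $\ldia(q)$ commutes with $d$, so $F$ is $\lambda$-cool
by~\eqref{eq:dia}. Hence $W_\lambda$, which is now the discrete Fr\'echet
distance, is a lax extension. Thus (d) separates two well-behaved liftings of the
same functor.
\end{expl}

\subsection{Truncation}

\begin{expl}[The role of definiteness]
Let $FX=X$, with distance $1$ between distinct points, and let
$\lambda(p)=\min(p,1)$. Then $W_\lambda r=\min(r,1)$, which is a lax extension.
However, $F$ does not preserve the exact square given by the intersection of two
distinct singletons. Nor is $\lambda$ $\V$-normal: for $p=(0,1)$ and $q=(1,0)$ on
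$\{x,y\}$, we have $\lambda(p)(x)+d(x,y)+\lambda(q)(y)=1$ and
$\bar\lambda(p+q)(x,y)=2$. So (a) and (c) are not necessary in general, in
contrast to (E) and (N).
\end{expl}

\subsection{Monotone neighbourhood frames}

\begin{expl}[Beyond well-behaved liftings]\label{ex:nbhd}
Let $\V=2$. Let $FX$ be the set of upward closed families of subsets of $X$, with
$Ff(U)=\{B\mid f^{-1}[B]\in U\}$. Simulation is given by the lax extension in
which $U\mathrel{Lr}U'$ iff $r[A]\in U'$ for all $A\in U$; see~\cite{MV}. By
Corollary~\ref{cor:frame} and Theorem~\ref{thm:rep}, $L$ is a restriction of some
$W_\lambda$ covered by Theorem~\ref{thm:pl}.

No such $\lambda$ is well-behaved. Let $X=\{x,y,z\}$, let $U$ be generated by
$\{x,y\}$ and $\{z\}$, and let $p$ be the characteristic map of $\{x,z\}$. Then
$Fp(U)=Fk_X(U)$, since both equal $\{B\subseteq2\mid1\in B\}$. By naturality,
every unit-preserving $\kappa$ has $\kappa(p)(U)=1$. But $L(\dia(p))(U,U)=0$,
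because $\{x\}\notin U$. So~\eqref{eq:kappa} fails, and neither criterion
of~\cite{WS} yields $L$ on any functor containing $F$. The same argument applies
to monotone bisimulation, whose lax extension lies below $L$.
\end{expl}

\subsection{Product metrics}

\begin{expl}
Let $(A,d_A)$ be a metric space with two points at finite distance $\delta>0$,
and let $FX=A\times X$. The product metric is given by the lax extension
\[
  Lr((a,x),(b,y))=\max(d_A(a,b),r(x,y)).
\]
For $d_A(a,b)=r(x,y)=\delta$ and $n=2$, inequality~\eqref{eq:subaffine} reads
$3\delta\le2\delta$. So $L$ is not a restriction of any lax extension
$W_\lambda$. On the other hand, $L=W_D$ on $F$ itself, for $d=L\Delta$ and
$D(p)=L(\dia(p))$. Indeed, $W_Dr((a,x),(b,y))$ is the infimum over $a',b'$ of
\[
  d_A(a,a')+\max(d_A(a',b'),r(x,y))+d_A(b',b),
\]
and this infimum is attained at $a'=a$, $b'=b$.
\end{expl}

\subsection{Unbalanced optimal transport}

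\begin{expl}\label{ex:hk}
Let $FX$ be the set of finitely supported finite measures on $X$. Let $\cos_+$
agree with the cosine from $0$ to its first zero, and vanish on the rest of
$[0,\infty]$. Put
\begin{gather*}
  h(a,b,\vartheta)=a+b-2\sqrt{ab}\,\cos_+\vartheta,\\
  D(p)(\mu,\nu)=\Bigl(\sum\nolimits_xh(\mu(x),\nu(x),p(x))\Bigr)^{1/2},
\end{gather*}
and equip $FX$ with the Hellinger metric $d=D(0)$. This functor does not preserve
exact squares: distinct Dirac measures have distance $\sqrt2$, while the detour
through $F\emptyset$ costs $2$. Nevertheless (E) holds, as do (C) and (N) for
$M=D$ (see the appendix). So $W_D$ is a lax extension by Theorem~\ref{thm:char}.
Over nonempty sets, $W_Dr(\mu,\nu)$ equals
\[
  \inf\{D(r)(\gamma,\gamma')\mid F\pi_1(\gamma)=\mu,\ F\pi_2(\gamma')=\nu\}.
\]
Up to normalization, this is the finitely supported form of the semi-coupling
formula~\cite{CPSV} for the Hellinger--Kantorovich distance~\cite{LMS}.

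On one-point sets with masses $1$ and $4$, we get $W_Dr=\sqrt{5-4\cos_+r}$. If
$r$ is half a right angle, then $W_D(2r)+W_D(0)=\sqrt5+1>3>2W_D(r)$. By
Corollary~\ref{cor:metric}, $W_D$ is not a restriction of any lax extension
$W_\lambda$.
\end{expl}

\section{Conclusion and future work}\label{sec:concl}

\noindent We have given necessary and sufficient conditions for lax couplings to
yield a lax extension, and we have shown that the restrictions of these
extensions are exactly the subaffine ones. With pairs of couplings, all lax
extensions are reached.

The functor $G$ in the representation theorem is large, and its structure need
not be symmetric. We have not determined when $G$ can be chosen to be finitary,
which matters for computing distances. Nor have we determined which lax
extensions are restrictions of extensions based on exact couplings.

\onecolumn
\appendix

\section*{Proof of Theorem~\ref{thm:char}}

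\noindent\textbf{1) implies 2).} As the values of $W$ are distributors, (L3)
gives $(Ff)_\bullet\vle Wf$ and $(Fg)^\bullet\vle W(g^\circ)$. So (E) follows
from (L2). Condition (N) is (L2) for $\dia(q)\cdot\dia(p)=\dia(p\otimes q)$.

For (C), let $Q=X\times Y$ and let $\pi\colon Q\to Y$ be the second projection;
first projections are treated in the same way. Put
$r=\dia(q)\cdot\pi\colon Q\rto Y$. By Lemma~\ref{lem:span} and (L2),
\[
  D(q)\cdot(F\pi)_\bullet\vle W(\dia(q))\cdot W\pi\vle Wr .
\]
Define $u,v\colon Q\times Y\to Q$ by $u((x,y),y')=(x,y)$ and
$v((x,y),y')=(x,y')$. The projections of $Q\times Y$ are $u$ and $\pi\circ v$,
and $r=\dia(q\circ\pi)\circ\langle u,v\rangle$ as predicates on $Q\times Y$. By
item 1) of Lemma~\ref{lem:span},
\[
  Wr=(F\pi)_\bullet\cdot(Fv)_\bullet\cdot
  D\bigl(\dia(q\circ\pi)\circ\langle u,v\rangle\bigr)\cdot(Fu)^\bullet
  \vle(F\pi)_\bullet\cdot W(\dia(q\circ\pi)).
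\]
This proves the first inequality of (C). The second follows in the same way from
$(F\pi)^\bullet\cdot D(q)\vle W(\pi^\circ\cdot\dia(q))$, using the maps
$u(y',(x,y))=(x,y')$ and $v(y',(x,y))=(x,y)$ on $Y\times Q$.

\medskip\noindent\textbf{2) implies 3).} This is item 3) of Lemma~\ref{lem:span}.

\medskip\noindent\textbf{3) implies 1).} Taking $g=\id$ or $f=\id$ in (E) gives
(L3). For (L2), let $r\colon X\rto Y$ and $s\colon Y\rto Z$. Put $A=X\times Y$
and $B=Y\times Z$, and name the projections as follows:
\[
  X\xleftarrow{\ u\ }A\xrightarrow{\ f\ }Y\xleftarrow{\ g\ }B
  \xrightarrow{\ v\ }Z,\qquad
  A\xleftarrow{\ \pi_A\ }A\times B\xrightarrow{\ \pi_B\ }B .
\]
Regard $e=g^\circ\cdot f$ as a predicate on $A\times B$, and put
$w=(r\circ\pi_A)\otimes e\otimes(s\circ\pi_B)$, $u'=u\circ\pi_A$ and
$v'=v\circ\pi_B$. Then
\begin{align*}
  Ws\cdot Wr
  &=(Fv)_\bullet\cdot D(s)\cdot(Fg)^\bullet\cdot(Ff)_\bullet\cdot D(r)
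    \cdot(Fu)^\bullet\\
  &\vle(Fv)_\bullet\cdot D(s)\cdot(F\pi_B)_\bullet\cdot D(e)\cdot
    (F\pi_A)^\bullet\cdot D(r)\cdot(Fu)^\bullet&&\text{by (E)}\\
  &\vle(Fv')_\bullet\cdot M(s\circ\pi_B)\cdot M(e)\cdot M(r\circ\pi_A)\cdot
    (Fu')^\bullet&&\text{by (C) and $D(e)\vle M(e)$}\\
  &\vle(Fv')_\bullet\cdot W(\dia(w))\cdot(Fu')^\bullet
    &&\text{by (N) and $M(w)\vle W(\dia(w))$.}
\end{align*}
The value $w((x,y),(y',z))$ is $r(x,y)\otimes s(y,z)$ if $y=y'$, and $\bot$
otherwise. In both cases it is below $(s\cdot r)(x,z)$. Hence
$\dia(w)\vle(v')^\circ\cdot(s\cdot r)\cdot u'$. By (L1) and item 2) of
Lemma~\ref{lem:span}, the last line is therefore below $W(s\cdot r)$.\qed

\section*{Proof of Theorem~\ref{thm:rep}}

\noindent We first treat the necessity claims and the existence of $\kappa$.
Subaffinity passes to restrictions, so it is necessary in 2) and 3) by
Lemma~\ref{lem:flat}. If $L$ is the restriction of $W_\lambda$ along $\eta$ and
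$\lambda$ is well-behaved, then $\kappa(p)=\lambda(p)\circ\eta$ is a monotone
unit-preserving predicate lifting, and it satisfies~\eqref{eq:kappa} by item 3)
of Lemma~\ref{lem:span}.

Suppose that $F$ weakly preserves inverse images, i.e.\ sends pullbacks along
injections to weak pullbacks. For $p\colon X\to\V$, let $m$ be the inclusion of
$\{x\mid k\vle p(x)\}$ into $X$. Put $\kappa(p)(t)=k$ if $t$ is in the image of
$Fm$, and $\kappa(p)(t)=\bot$ otherwise. Then $\kappa$ is monotone and preserves
the unit, and it is natural by the assumption on $F$. Since
$\Delta\vle m^\circ\cdot\dia(p)\cdot m$, identity~\eqref{eq:nat} gives
$k\vle L(\dia(p))(Fm(t'),Fm(t'))$ for all $t'$, which is~\eqref{eq:kappa}.

It remains to construct the presentations. We proceed in six steps.

\subsection*{Step 1: A functor on which relations act}

\noindent Let $HX$ be the set of maps $\alpha\colon F(\V^X)\to\V$ such that
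$\alpha\circ Fi\vle\alpha\circ Fi'$ whenever $i,i'\colon I\to\V^X$ are maps with
$i\vle i'$ pointwise. We order $HX$ pointwise. It is closed under pointwise meets
and under the pointwise operations $a\otimes-$ and $\hom(a,-)$. It is a
$\V$-category under $[\alpha,\beta]=\bigsqcap_w\hom(\alpha(w),\beta(w))$, and
\begin{equation}\label{eq:hom}
  a\vle[\alpha,\beta]\iff a\otimes\alpha\vle\beta\iff\alpha\vle\hom(a,\beta).
\end{equation}
A relation $r\colon X\rto Y$ induces the monotone map $r[-]\colon\V^X\to\V^Y$
given by $r[p](y)=\bigsqcup_xp(x)\otimes r(x,y)$. Define
\[
  T_r\colon HY\to HX,\qquad T_r\beta=\beta\circ F(r[-]).
\]
Then $T_\Delta=\id$ and $T_{s\cdot r}=T_rT_s$. By the definition of $HY$,
$r\vle r'$ implies $T_r\vle T_{r'}$. Being a precomposition map, $T_r$ commutes
with meets, with $a\otimes-$ and with $\hom(a,-)$. In particular,
$[\beta,\beta']\vle[T_r\beta,T_r\beta']$. So $Hf=T_{f^\circ}$ makes $H$ a functor
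$\Set\to\VCat$.

From $f\cdot f^\circ\vle\Delta$ and $\Delta\vle f^\circ\cdot f$ we get
$Hf\circ T_f\vle\id$ and $\id\vle T_f\circ Hf$, with equality in the first case
if $f$ is surjective. So $Hf$ is left adjoint to $T_f$, and by~\eqref{eq:hom},
\begin{equation}\label{eq:adj}
  [Hf(\alpha),\beta]=[\alpha,T_f\beta].
\end{equation}
Put $Kr(\alpha,\beta)=[\alpha,T_r\beta]$. Then $K$ is monotone, and
\begin{equation}\label{eq:K}
  Kf(\alpha,\beta)=[Hf(\alpha),\beta],\qquad
  K(f^\circ)(\beta,\alpha)=[\beta,Hf(\alpha)],\qquad
  Ks\cdot Kr=K(s\cdot r).
\end{equation}
In the last identity, $\vle$ holds because
$[\alpha,T_r\beta]\otimes[\beta,T_s\gamma]\vle
[\alpha,T_r\beta]\otimes[T_r\beta,T_rT_s\gamma]\vle[\alpha,T_{s\cdot r}\gamma]$,
and $\vge$ follows by taking $\beta=T_s\gamma$. In particular, $K$ is a lax
extension of $H$. For $\alpha\in HX$, we define a monotone map
\[
  \psi_\alpha\colon\V^X\to\V,\qquad\psi_\alpha(p)=K(\dia(p))(\alpha,\alpha),
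\]
and note that $k\vle\psi_\alpha(k_X)$. Since
$\dia(q\circ f)\vle f^\circ\cdot\dia(q)\cdot f$, identity~\eqref{eq:nat} gives
\begin{equation}\label{eq:Kmod}
  K(\dia(q\circ f))(\alpha,\alpha')\vle K(\dia(q))(Hf(\alpha),Hf(\alpha')),
  \quad\text{so}\quad\psi_\alpha(q\circ f)\vle\psi_{Hf(\alpha)}(q).
\end{equation}

\subsection*{Step 2: $K$ induces $L$}

\noindent Let $\varepsilon_X\colon\V^X\rto X$ be evaluation,
$\varepsilon_X(p,x)=p(x)$. For $t\in FX$, define $\theta(t)\colon F(\V^X)\to\V$
by $\theta(t)(w)=L\varepsilon_X(w,t)$. By~\eqref{eq:nat} we have
$\theta(t)\circ Fi=L(\varepsilon_X\cdot i)(-,t)$, so $\theta(t)\in HX$ by (L1).
For $r\colon X\rto Y$ and $t\in FY$, the identity
$\varepsilon_Y\cdot r[-]=r\cdot\varepsilon_X$ and~\eqref{eq:nat} give
\[
  (T_r\theta(t))(w)=L(r\cdot\varepsilon_X)(w,t).
\]
Applying this to the converse of a map $f$ and using~\eqref{eq:nat} again shows
that $Hf(\theta(t))=\theta(Ff(t))$. So $\theta\colon F\to H$ is natural. We claim
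that
\begin{equation}\label{eq:theta}
  Kr(\theta(s),\theta(t))
  =\bigsqcap\nolimits_w\hom\bigl(L\varepsilon_X(w,s),
     L(r\cdot\varepsilon_X)(w,t)\bigr)=Lr(s,t).
\end{equation}
By (L2), every term of the meet is above $Lr(s,t)$. Conversely, let
$j\colon X\to\V^X$ send $x$ to $\Delta_X(x,-)$, so that
$\varepsilon_X\cdot j=\Delta_X$. The term for $w=Fj(s)$ is
$\hom(L\Delta_X(s,s),Lr(s,t))$. It is below $Lr(s,t)$ because
$k\vle L\Delta_X(s,s)$.

\subsection*{Step 3: Two constructions in $H$}

\noindent\textbf{Claim A.} \emph{Let $f\colon X\to Y$ and $\beta\in HY$. There
are $\beta^+,\beta^-\in HX$ such that}
\begin{enumerate}
\item[(i)] \emph{$Hf(\beta^+)\vle\beta\vle Hf(\beta^-)$, with equalities if $f$
is surjective;}
\item[(ii)] \emph{$[\alpha,\beta^+]=[Hf(\alpha),\beta]$ and
$[\beta^-,\alpha]=[\beta,Hf(\alpha)]$ for all $\alpha\in HX$;}
\item[(iii)] \emph{$\psi_\beta(q)\vle\psi_{\beta^\pm}(q\circ f)$ for all
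$q\colon Y\to\V$.}
\end{enumerate}

\smallskip\noindent\emph{Proof.} Put $\beta^+=T_f\beta$ and
$\beta^-=\bigsqcap\{\alpha\mid\beta\vle Hf(\alpha)\}$. As $Hf$ preserves meets,
$\beta^-\vle\alpha$ holds iff $\beta\vle Hf(\alpha)$. Together with
\eqref{eq:hom} and~\eqref{eq:adj}, this gives (ii) and the inequalities in (i).
If $f$ is surjective, then $Hf(\beta^+)=\beta$, hence $\beta^-\vle\beta^+$, and
so $Hf(\beta^-)=\beta$. By the first identity in~\eqref{eq:dia} and its converse,
$T_{\dia(q\circ f)}T_f=T_fT_{\dia(q)}$ and
$Hf\circ T_{\dia(q\circ f)}=T_{\dia(q)}\circ Hf$. Therefore
\[
  \psi_{\beta^+}(q\circ f)=[T_f\beta,T_fT_{\dia(q)}\beta]\vge\psi_\beta(q),\qquad
  \psi_{\beta^-}(q\circ f)=[\beta,T_{\dia(q)}Hf(\beta^-)]\vge\psi_\beta(q),
\]
where the second computation uses (ii) and then (i).\qed

\medskip\noindent\textbf{Claim B.} \emph{Let $\beta\in HX$, $p\colon X\to\V$ and
$b\in\V$. There is $\gamma\in HX$ with $\gamma\vle\beta$ and
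$b\vle\psi_\gamma(p)$ such that for all $s\colon Z\rto X$, $\alpha\in HZ$ and
$a\in\V$,}
\[
  a\otimes b^n\vle K(\dia(p^n)\cdot s)(\alpha,\beta)\text{ for all }n\ge0
  \quad\Longrightarrow\quad a\vle Ks(\alpha,\gamma).
\]

\noindent\emph{Proof.} Put
$\gamma=\bigsqcap_{n\ge0}\hom(b^n,T_{\dia(p^n)}\beta)$. The term for $n=0$ is
$\beta$, so $\gamma\vle\beta$. For every $s$ we have
\[
  T_s\gamma=\bigsqcap\nolimits_{n\ge0}\hom(b^n,T_{\dia(p^n)\cdot s}\beta),
\]
which gives the implication by~\eqref{eq:hom}. By the definition of $\gamma$, we
have $b\otimes b^n\vle K(\dia(p^{n+1}))(\gamma,\beta)$ for all $n$. So the
implication, applied to $s=\dia(p)$, $\alpha=\gamma$ and $a=b$, yields
$b\vle\psi_\gamma(p)$.\qed

\subsection*{Step 4: The functor $G$}

\noindent Fix $e\in\{\bot,k\}$ and a monotone predicate lifting $\kappa$ for $F$
that satisfies~\eqref{eq:kappa} and $e\vle\kappa(k_X)(t)$ for all $X$ and $t$.
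For parts 1) and 2) we take $e=\bot$ and let $\kappa$ be constantly $\bot$. For
part 3) we take $e=k$ and the given $\kappa$.

Let $GX$ be the set of triples $(\alpha,\varphi,z)$ where $\alpha\in HX$,
$z\in FX+\{*\}$, and $\varphi\colon\V^X\to\V$ is monotone with
$\varphi\vle\psi_\alpha$ and $e\vle\varphi(k_X)$. Put
\begin{gather*}
  Gf(\alpha,\varphi,z)=\bigl(Hf(\alpha),\ \varphi(-\circ f),\ (Ff+\id)(z)\bigr),\\
  d\bigl((\alpha,\varphi,z),(\alpha',\varphi',z')\bigr)=[\alpha,\alpha'],\qquad
  \lambda(p)(\alpha,\varphi,z)=\varphi(p).
\end{gather*}
By~\eqref{eq:Kmod}, $Gf$ is well defined, so $G$ is a functor $\Set\to\VCat$. By
construction, $\lambda$ is a monotone predicate lifting, and it preserves the
unit if $e=k$. Define
\[
  \eta\colon F\to G,\qquad\eta(t)=(\theta(t),\ \kappa(-)(t),\ t).
\]
This triple lies in $GX$ by~\eqref{eq:kappa} and~\eqref{eq:theta}. The
transformation $\eta$ is natural, and its third component makes it injective.

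Every $\alpha\in HX$ is the first component of the element
$\hat\alpha=(\alpha,\psi_\alpha,*)$ of $GX$. Below, $\tilde\alpha$ and
$\tilde\beta$ denote arbitrary elements of $G$ with first components $\alpha$ and
$\beta$. Thus
$\lambda(p)(\tilde\alpha)\vle\psi_\alpha(p)=\lambda(p)(\hat\alpha)$.

\subsection*{Step 5: Properties of $G$ and $\lambda$}

\noindent\emph{Exact squares.} Let $(P,u,v)$ be a pullback of $f,g$, so that
$g^\circ\cdot f=v\cdot u^\circ$. Given $\alpha$ and $\beta$, put
$\gamma=T_v\beta$. Then $Hv(\gamma)\vle\beta$, and hence
\[
  [Hf(\alpha),Hg(\beta)]=[\alpha,T_{g^\circ\cdot f}\beta]=[\alpha,Hu(\gamma)]
  \vle[\alpha,Hu(\gamma)]\otimes[Hv(\gamma),\beta].
\]
The right-hand side is the term for $\hat\gamma$ in
$((Gv)_\bullet\cdot(Gu)^\bullet)(\tilde\alpha,\tilde\beta)$.

\smallskip\noindent\emph{Weak preservation of the unit.} The term for
$\hat\alpha$ in $\bar\lambda(k_X)(\tilde\alpha,\tilde\alpha)$ is
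$[\alpha,\alpha]\otimes\psi_\alpha(k_X)\otimes[\alpha,\alpha]\vge k$.

\smallskip\noindent\emph{$\V$-normality.} Given $\alpha,\beta\in HX$ and
predicates $p,q$, put $a=[\alpha,\beta]$ and
$b=\psi_\alpha(p)\otimes\psi_\beta(q)$. Then
$(\ldia(q)\cdot d\cdot\ldia(p))(\tilde\alpha,\tilde\beta)\vle a\otimes b$. As $K$
is a lax extension, we have for all $n\ge0$
\[
  a\otimes b^n\vle K(\dia(p^n))(\alpha,\alpha)\otimes K\Delta(\alpha,\beta)
  \otimes K(\dia(q^n))(\beta,\beta)\vle K(\dia((p\otimes q)^n))(\alpha,\beta).
\]
Claim~B for $\beta$, $p\otimes q$ and $b$, with $s=\Delta$, yields $\gamma$ such
that $a\vle[\alpha,\gamma]$, $b\vle\psi_\gamma(p\otimes q)$ and
$k\vle[\gamma,\beta]$. So $a\otimes b$ is below the term for $\hat\gamma$ in
$\bar\lambda(p\otimes q)(\tilde\alpha,\tilde\beta)$.

\smallskip\noindent\emph{$\lambda$-coolness.} For any $f\colon X\to Y$,
$\alpha\in HX$ and $\beta\in HY$, Claim~A gives
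\begin{align*}
  [Hf(\alpha),\beta]\otimes\psi_\beta(q)
  &\vle[\alpha,\beta^+]\otimes\psi_{\beta^+}(q\circ f)\otimes[Hf(\beta^+),\beta],\\
  \psi_\beta(q)\otimes[\beta,Hf(\alpha)]
  &\vle[\beta,Hf(\beta^-)]\otimes\psi_{\beta^-}(q\circ f)\otimes[\beta^-,\alpha].
\end{align*}
These imply the two inequalities of (C), with witnesses $\widehat{\beta^+}$ and
$\widehat{\beta^-}$.

\smallskip\noindent\emph{Coolness.} Let $f\colon X\to Y$ be surjective, and let
$\tilde\beta=(\beta,\varphi,z)\in GY$. As $f$ has a section, $z$ has a preimage
$z'$ under $Ff+\id$. For $p\colon X\to\V$, put
$(\forall_fp)(y)=\bigsqcap_{f(x)=y}p(x)$ and $\varphi'(p)=\varphi(\forall_fp)$.
Then $\varphi'$ is monotone. By surjectivity, $\varphi'(q\circ f)=\varphi(q)$,
and in particular $e\vle\varphi'(k_X)$. By Claim~A(iii),
\[
  \varphi'(p)\vle\psi_\beta(\forall_fp)\vle\psi_{\beta^\pm}((\forall_fp)\circ f)
  \vle\psi_{\beta^\pm}(p).
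\]
So the triples $c^\pm=(\beta^\pm,\varphi',z')$ lie in $GX$, and
$Gf(c^\pm)=\tilde\beta$ by Claim~A(i). By Claim~A(ii), we have
$d(Gf(\tilde\alpha),\tilde\beta)=d(\tilde\alpha,c^+)$ and
$d(\tilde\beta,Gf(\tilde\alpha))=d(c^-,\tilde\alpha)$ for all
$\tilde\alpha\in GX$. Hence $G$ is cool.

\smallskip In particular, $W_\lambda$ is a lax extension of $G$ by
Theorem~\ref{thm:pl}.

\subsection*{Step 6: Computing the extensions}

\noindent For part 1), put
$D(p)(\tilde\alpha,\tilde\beta)=K(\dia(p))(\alpha,\beta)$. By~\eqref{eq:Kmod},
this is a monotone relational modality for $G$. Since every element of
$H(X\times Y)$ is the first component of an element of $G(X\times Y)$,
identities \eqref{eq:K} and~\eqref{eq:dia} give
\[
  W_Dr(\tilde\alpha,\tilde\beta)
  =\bigl(K\pi_2\cdot K(\dia(r))\cdot K(\pi_1^\circ)\bigr)(\alpha,\beta)
  =Kr(\alpha,\beta).
\]
So $W_D$ inherits (L1)--(L3) from $K$, and it restricts to $L$
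by~\eqref{eq:theta}.

For parts 2) and 3), note that among the elements of $G(X\times Y)$ with first
component $\gamma$, the value of $\lambda(r)$ is greatest at $\hat\gamma$. Hence
\[
  W_\lambda r(\tilde\alpha,\tilde\beta)=\bigsqcup_{\gamma\in H(X\times Y)}
  K(\pi_1^\circ)(\alpha,\gamma)\otimes\psi_\gamma(r)\otimes K\pi_2(\gamma,\beta).
\]
By Lemma~\ref{lem:flat} applied to $K$, this join is below
$K^\flat r(\alpha,\beta)$. Conversely, suppose that
$a\otimes b^n\vle K(r^n)(\alpha,\beta)$ for all $n\ge0$. By~\eqref{eq:dia},
\[
  K(r^n)(\alpha,\beta)=K(\dia(r^n)\cdot\pi_1^\circ)(\alpha,T_{\pi_2}\beta).
\]
Apply Claim~B to $T_{\pi_2}\beta\in H(X\times Y)$, the predicate $r$ and $b$,
with $s=\pi_1^\circ$. We obtain $\gamma$ with
$a\vle K(\pi_1^\circ)(\alpha,\gamma)$, $b\vle\psi_\gamma(r)$ and
$\gamma\vle T_{\pi_2}\beta$. The last inequality says that
$k\vle K\pi_2(\gamma,\beta)$. So $a\otimes b$ is below the term for $\gamma$ in
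the join.

Thus $W_\lambda r(\tilde\alpha,\tilde\beta)=K^\flat r(\alpha,\beta)$, and
by~\eqref{eq:theta}, $W_\lambda r(\eta(s),\eta(t))=L^\flat r(s,t)$. If $L$ is
subaffine, it is therefore the restriction of $W_\lambda$ along $\eta$. If $e=k$,
then $\lambda$ is moreover well-behaved by Steps~4 and~5.\qed

\section*{Details for Example~\ref{ex:hk}}

\noindent The function $h(a,b,\vartheta)$ is increasing in $\vartheta$, and
independent of $\vartheta$ if $ab=0$. In $(a,b)$ it is symmetric, positively
homogeneous and, by the Cauchy--Schwarz inequality, subadditive. Hence $D$ is
monotone, and $D(q)(Ff(\mu),Ff(\nu))\le D(q\circ f)(\mu,\nu)$.

\smallskip\noindent\emph{Condition (N).} The number $\sqrt{h(a,b,\vartheta)}$ is
the distance between two vectors in the plane of lengths $\sqrt a$ and $\sqrt b$
whose angle is $\vartheta$, truncated at a right angle. Place vectors of lengths
$\sqrt a,\sqrt{a'},\sqrt{a''}$ so that the successive angles are the truncations
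of $\vartheta$ and $\vartheta'$. The angle between the outer two is at most a
straight angle, and at least the truncation of $\vartheta+\vartheta'$. Therefore
\[
  \sqrt{h(a,a'',\vartheta+\vartheta')}\le
  \sqrt{h(a,a',\vartheta)}+\sqrt{h(a',a'',\vartheta')}.
\]
Minkowski's inequality now gives (N) for $M=D$. It follows that $d=D(0)$ is a
metric and that each $D(p)$ is a distributor. By the first paragraph, $F$ is then
a functor into $\VCat$ and $D$ is a relational modality.

\smallskip\noindent\emph{Condition (C).} By symmetry it suffices to treat the
first inequality, whose left-hand side at $(\mu,\nu)$ is $D(q)(F\pi(\mu),\nu)$.
If the domain of $\pi$ is empty, then both sides equal the square root of the
total mass of $\nu$. Otherwise $\pi$ is surjective. Choose $\mu'$ with
$F\pi(\mu')=\nu$ that is a multiple of $\mu$ on each fibre where $\mu$ has
positive mass. By homogeneity,
$D(q\circ\pi)(\mu,\mu')=D(q)(F\pi(\mu),\nu)$, as required.

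For $q=0$, this construction shows that over nonempty sets, an incorrect marginal
of a coupling can be corrected by moving the coupling exactly as far as the
marginal. Since $D(r)$ is a distributor, this yields the formula for $W_Dr$
stated in the example.

\smallskip\noindent\emph{Condition (E).} Let $f\colon X\to Z$, $g\colon Y\to Z$,
$\mu\in FX$ and $\nu\in FY$. We must show that
$W_D(g^\circ\cdot f)(\mu,\nu)\le d(Ff(\mu),Fg(\nu))$. If $X$ or $Y$ is empty,
then $\mu$ or $\nu$ is zero, and both sides equal the square root of the total
mass of the other measure. Otherwise, put $m_z=Ff(\mu)(z)$ and $n_z=Fg(\nu)(z)$.
Let $\mu_z$ be the normalized restriction of $\mu$ to $f^{-1}[z]$ if $m_z>0$, and
any Dirac measure on $X$ if $m_z=0$. Define $\nu_z$ in the same way, let
$\sigma_z$ be the product measure of $\mu_z$ and $\nu_z$, and put
$\gamma=\sum_zm_z\sigma_z$ and $\gamma'=\sum_zn_z\sigma_z$. Then
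$F\pi_1(\gamma)=\mu$ and $F\pi_2(\gamma')=\nu$. If $m_zn_z>0$, then
$g^\circ\cdot f$ is $0$ on the support of $\sigma_z$. If $m_zn_z=0$, then
$h(m_z,n_z,-)$ is constant. By subadditivity and homogeneity,
\[
  D(g^\circ\cdot f)(\gamma,\gamma')^2\le
  \sum_z\sum_{x,y}\sigma_z(x,y)\,h\bigl(m_z,n_z,(g^\circ\cdot f)(x,y)\bigr)
  =\sum_zh(m_z,n_z,0)=d(Ff(\mu),Fg(\nu))^2 .
\]
This proves (E).\qed

\end{document}
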